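\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title[Young's theorem on finite unions of intervals]{Young's theorem on finite unions of intervals:\\ a dichotomy and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ be complete and minimal in $L^2(E)$, where $E$ is a union of $N$ intervals. For every $N$ we prove that the biorthogonal system is complete if and only if $\Lambda$ has density $|E|/2\pi$. Both properties always hold for $N=2$, and both can fail for every $N\ge3$. This answers a question and disproves a conjecture of Baranov, Belov and Kuznetsov.
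\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a union of $N$ disjoint compact intervals $I_j=[a_j,b_j]$ of positive length. We call $\Lambda\subset\C$ \emph{exact} for $E$ if $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ is complete and minimal in $L^2(E)$. Such a system has a unique biorthogonal system. Put
\[
D_+(\Lambda)=\limsup_{R\to\infty}\frac{\#\{\lambda\in\Lambda:|\lambda|<R\}}{2R},
\]
and write $D(\Lambda)$ if the limit exists.

\subsection*{Previous results}
Young \cite{Y} proved that the biorthogonal system is complete if $N=1$. Baranov, Belov and Kuznetsov \cite{BBK} proved this for $N=2,3$ under the additional hypothesis $D_+(\Lambda)=|E|/2\pi$. They conjectured that this hypothesis always holds, and they asked whether the biorthogonal system is complete for $N\ge4$, or for general bounded measurable $E$. To my knowledge, theirs is the best previous result on the line.

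Without minimality, a complete system can have small density, as Landau \cite{La} showed. In higher dimensions, Ortega-Cerd\`a \cite{OC} recently constructed complete and minimal systems on convex domains whose biorthogonal functions are supported in the John ellipsoid. That construction gives no counterexample on the line.

\subsection*{New results}

\begin{theorem}\label{A}
Let $\Lambda$ be exact for a finite union of intervals $E$, and let $\ell=\min_j|I_j|$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The biorthogonal system is complete, and $D(\Lambda)=|E|/2\pi$.
\item[(b)] Its closed span has infinite codimension, and $D_+(\Lambda)\le(|E|-\ell)/2\pi$.
\end{enumerate}
\end{theorem}

Thus the theorem of \cite{BBK} holds for every $N$, under a weaker density hypothesis, and so does its converse. The next two theorems determine for which $N$ the hypothesis can be dropped.

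\begin{theorem}\label{B}
If $N=2$, then \textup{(a)} holds for every exact $\Lambda\subset\C$.
\end{theorem}

\begin{theorem}\label{Cx}
Alternative \textup{(b)} occurs for every $N\ge3$. More precisely:
\begin{enumerate}
\item[(i)] For all integers $m\ge1$ and $N\ge2m+2$ there are a union $E$ of $N$ intervals and an exact set $\Lambda\subset\R$ with $D(\Lambda)=\frac1{m+1}\cdot\frac{|E|}{2\pi}$. For $m=1$ the set $\Lambda$ is separated.
\item[(ii)] There are a union $E$ of three intervals and a separated exact set $\Lambda\subset\{|\im z|<1\}$ with $D(\Lambda)=\frac12\cdot\frac{|E|}{2\pi}$.
\end{enumerate}
\end{theorem}

I do not know whether (b) can occur for three intervals and real $\Lambda$.

The functions $(z-\lambda)f_\lambda$ and their determinant, used in Section 2, come from \cite{BBK}. Exponentially small perturbations of a lattice were used to obtain completeness by Olevskii and Ulanovskii \cite{OU}. Our successive rounding of zeros is modelled on $\Sigma\Delta$ quantization with sparse filters \cite{Gu}.

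\subsection*{Conventions}
Let $PW_E$ be the space of functions $\int_E\varphi(t)e^{itz}\,dt$, $\varphi\in L^2(E)$, with the norm of $L^2(\R)$, and let $PW_a=PW_{[-a,a]}$. A set $\Lambda$ is exact if and only if it is a uniqueness set for $PW_E$ and there are $f_\lambda\in PW_E$ with $f_\lambda(\mu)=\delta_{\lambda\mu}$ for $\lambda,\mu\in\Lambda$. The biorthogonal system corresponds to $\{f_\lambda\}$.

An entire function $f\not\equiv0$ of exponential type with polynomial growth on $\R$ has compact distributional spectrum. Let $[a,b]$ be the convex hull of this spectrum. We use the following classical facts \cite{Bo,Le}. These hulls add under multiplication (Titchmarsh). The zeros of $f$ have density $(b-a)/2\pi$ (Levinson). Finally,
\begin{equation}\label{ray}
\lim_{r\to\infty}r^{-1}\log|f(re^{i\vartheta})|=\max(-a\sin\vartheta,-b\sin\vartheta)\quad\text{for almost every }\vartheta .
\end{equation}

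\section{Proof of Theorem \ref{A}}

Identify $PW_E$ with the space of column vectors $\mathcal H=\bigoplus_jPW_{I_j}$. The scalar function corresponding to $f\in\mathcal H$ is $\sigma f$, where $\sigma$ denotes the sum of the coordinates. Let $\mathcal H^+$ consist of the entire vector functions $f$ of exponential type such that $f/(1+|x|)\in L^2(\R)$ and the $j$th coordinate has spectrum in $I_j$. By the Paley--Wiener theorem, if $f\in\mathcal H^+$ and $f(w)=0$, then $f/(z-w)\in\mathcal H$. Put
\[
V=\{f\in\mathcal H^+:\sigma f|_\Lambda=0\}.
\]

The division property and completeness show that evaluation $V\to\C^N$ at a point $w\notin\Lambda$ is injective. They also show that at $\lambda\in\Lambda$ its kernel is spanned by $(z-\lambda)f_\lambda$. Hence $r=\dim V$ satisfies $1\le r\le N$. Let $F$ be an $N\times r$ matrix whose columns form a basis of $V$. Its rank is $r$ off $\Lambda$ and $r-1$ on $\Lambda$.

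\subsection*{If $r<N$, then (b) holds}
Some $r\times r$ minor of $F$ is not identically zero. It vanishes on $\Lambda$, and its spectrum lies in an interval of length at most $|E|-\ell$. This gives the density bound.

For each $w\notin\Lambda$ choose a row vector $\xi_w\ne0$ with $\xi_wF(w)=0$. Since $(z-\lambda)f_\lambda\in V$, the bounded functional $f\mapsto\xi_wf(w)$ annihilates every $f_\lambda$. These functionals are linearly independent, because distinct exponentials are independent on each $I_j$.

\subsection*{If $r=N$, then (a) holds}
Put $\Delta=\det F$, $a=\sum a_j$ and $b=\sum b_j$.

\emph{Step 1: the zeros of $\Delta$ are simple.} The zero set is $\Lambda$. Given $\lambda\in\Lambda$, choose the basis so that $F=((z-\lambda)f_\lambda,F_2,\dots,F_N)$, and put $\widetilde F=(f_\lambda,F_2,\dots,F_N)$. The vectors $F_2(\lambda),\dots,F_N(\lambda)$ are independent and lie in $\ker\sigma$, while $\sigma f_\lambda(\lambda)=1$. So $\widetilde F(\lambda)$ is invertible.

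\emph{Step 2: the convex hull of the spectrum of $\Delta$ is $[a,b]$.} By symmetry it suffices to treat the left endpoint. The entries of $\Phi=\diag(e^{-ia_jz})F$ have spectra in $[0,\infty)$. Suppose that the spectrum of $\det\Phi$ has minimum $c>0$. Then the spectrum of $\det\adj\Phi=(\det\Phi)^{N-1}$ has minimum $(N-1)c<Nc$. Hence some column of $\adj\Phi$ has spectrum meeting $[0,c)$.

Multiply this column by a nonzero Schwartz function with spectrum in a short interval $[0,\eta]$. We obtain a vector function $k\in L^2(\R)$ whose spectrum lies in $[0,\infty)$ and meets $[0,c)$, while $\Phi k$ has spectrum in $[c,\infty)$. Let $k_0\neq0$ be the projection of $k$ onto $(PW_{[0,c]})^N$. Then $\Phi k_0=\Phi k-\Phi(k-k_0)$ also has spectrum in $[c,\infty)$.

Put $q=e^{-icz}k_0$. The $j$th coordinate of $Fq$ has spectrum in $[a_j,\infty)\cap(I_j+[-c,0])=I_j$. Since $q$ is bounded on $\R$, it follows that $Fq\in V$. So $q$ is constant, which contradicts $0\ne q\in L^2(\R)$.

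Steps 1 and 2 give $D(\Lambda)=|E|/2\pi$.

\emph{Step 3: completeness.} Let $h\in\mathcal H$ be orthogonal to all $f_\lambda$. Take $g\in\mathcal H$ whose $j$th coordinate has spectrum in $[a_j+\eta,b_j-\eta]$ for all $j$, with some $\eta>0$. Such $g$ are dense in $\mathcal H$. For $w\notin\Lambda$ define the holomorphic functions
\[
\rho(w)=F(w)^{-1}g(w),\qquad T(w)=\Big\langle\frac{g(z)-F(z)\rho(w)}{z-w},\,h(z)\Big\rangle .
\]
The function $T$ does not depend on the basis of $V$. Near $\lambda\in\Lambda$ use the basis of Step 1 and put $\tilde\rho=\widetilde F^{-1}g$. Then
\[
\frac{F(z)\rho(w)-\widetilde F(z)\tilde\rho(w)}{z-w}=\frac{\tilde\rho_1(w)}{w-\lambda}\,f_\lambda(z)\perp h .
\]
So we may replace $F,\rho$ by $\widetilde F,\tilde\rho$ in the definition of $T$, and the singularity at $\lambda$ is removable. Thus $T$ is entire.

The function $\Delta\rho=(\adj F)g$ is entire of exponential type. Hence $|\Delta(w)T(w)|\le Ce^{C|w|}$, where the maximum principle handles the part $|z-w|\le1$ of the integral. By Lindel\"of's theorem on quotients, $T$ has exponential type.

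For nonreal $w$,
\[
T(w)=\int_\R\frac{h(x)^*g(x)}{x-w}\,dx-\Big(\int_\R\frac{h(x)^*F(x)}{x-w}\,dx\Big)\rho(w).
\]
The second integral stays bounded as $w\to\infty$ along a nonreal ray. The entries of $(\adj F)g$ have spectra in $[a+\eta,b-\eta]$, so by Step 2 and \eqref{ray}, $\rho$ decays exponentially along almost every ray. Therefore $wT(w)\to-\langle g,h\rangle$ along almost every ray. By the Phragm\'en--Lindel\"of principle $wT(w)$ is constant, and it vanishes at $0$. Hence $\langle g,h\rangle=0$, and so $h=0$. \qed

\section{Proof of Theorem \ref{B}}

We use five known results. Here $\C_+$ is the upper half-plane and $B(z,r)$ is an open disc.

\begin{itemize}
\item \emph{Cartan's estimate} \cite[Lecture 11]{Le}. There is an absolute constant $A$ with the following property. If $g$ is holomorphic with $|g|\le1$ in $\C_+$ and $z=x+iy\in\C_+$, then $|g|\ge(\sup_{B(z,y/4)}|g|)^A$ on some circle with centre $z$ and radius in $[y/4,y/2]$.
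\item \emph{H\"ormander} \cite[Theorem 4.4.4]{Ho}. If $v\not\equiv-\infty$ is subharmonic in $\C$, there is an entire $u\not\equiv0$ with $\int_\C|u|^2e^{-2v}(1+|z|^2)^{-3}<\infty$.
\item \emph{Beurling--Dahlberg} \cite{Be,Da}. Let $v\ge0$ be superharmonic in $\C_+$. If $v\ge c\im z$ on a measurable set $W$ with $\int_W(1+|z|)^{-2}\,dx\,dy=\infty$, then $v\ge c\im z$ throughout $\C_+$.
\item \emph{Beurling--Malliavin} \cite{BM}. If $\Omega\ge0$ is Lipschitz on $\R$ and $\int\Omega(t)(1+t^2)^{-1}dt<\infty$, then for every $\eps>0$ there is a nonzero $u\in PW_{[0,\eps]}$ with $|u|\le e^{-\Omega}$ on $\R$.
\item \emph{Wolff} \cite[Chapter VIII, Theorem 2.3]{Ga}. If $u,g_1,g_2\in H^\infty(\C_+)$ and $|u|\le|g_1|+|g_2|$, then $u^3\in g_1H^\infty+g_2H^\infty$.
\end{itemize}

\begin{lemma}\label{gap}
Let $0\ne g\in PW_{[0,l]}$ and $0<\beta<s$. Then $PW_{[0,\beta]\cup[s,s+l]}$ contains an infinite-dimensional space of entire multiples of $g$.
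\end{lemma}

\begin{proof}
After dividing by an exponential and a constant, we may assume that $0$ belongs to the spectrum of $g$ and that $|g|\le1$ in $\C_+$. Put $\eps=\beta/7$. We shall find a nonzero $u$, bounded on $\R$ and with spectrum in $[0,2\eps]$, such that
\begin{equation}\label{ideal}
|u(\zeta)|\le C(|g(\zeta)|+e^{-s\im\zeta}),\qquad\zeta\in\C_+ .
\end{equation}

This suffices. Indeed, Wolff's theorem gives $u^3=gh_1+e^{isz}h_2$ with $h_1,h_2\in H^\infty$. For $k\in PW_{[0,\eps]}$ let $q$ be the projection of $kh_1\in H^2$ onto $PW_{[0,s]}$. Then
\[
gq-ku^3\in e^{isz}H^2\cap PW_{[0,s+l]}=PW_{[s,s+l]},\qquad ku^3\in PW_{[0,\beta]}.
\]
So $k\mapsto gq$ is an injective linear map into the required space.

Put $c=\eps/(4A)$. Call a Gaussian integer $z=x+iy$ with $y\ge10$ \emph{good} if $\sup_{B(z,y/4)}|g|>e^{-cy}$, and \emph{bad} otherwise.

\emph{Good points.} Each good $z$ is the centre of an open disc of radius in $[y/4,y/2]$ on whose boundary $|g(\zeta)|>e^{-\eps\im\zeta}$. These discs form a locally finite family. Let $U$ be their union, and define
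\[
v(\zeta)=\begin{cases}\log|g(\zeta)|,&\zeta\in U,\\ \max(\log|g(\zeta)|,-\eps\im\zeta),&\zeta\in\C_+\setminus U,\\ -\eps\im\zeta,&\im\zeta\le0.\end{cases}
\]
Near $\partial U$ we have $v=\log|g|$. Near $\R$ the function $v+\eps\im\zeta$ is continuous and nonnegative, and it vanishes on $\R$. Hence $v$ is subharmonic in $\C$.

Let $u_1$ be given by H\"ormander's theorem. The submean inequality gives $|u_1(\zeta)|\le C(1+|\zeta|)^3e^{\eps\max(0,-\im\zeta)}$, so $u_1$ has spectrum in $[0,\eps]$. In $U$ the quotient $u_1/g$ is locally square integrable, hence holomorphic. Therefore
\begin{equation}\label{good}
|u_1(\zeta)|\le C(1+|\zeta|)^3|g(\zeta)|\quad\text{within distance $1$ of a good point.}
\end{equation}

\emph{Bad points.} For bad $z$ we have $-\log|g(\zeta)|\ge\frac c2\im\zeta$ on $B(z,y/4)$. This inequality cannot hold throughout $\C_+$, since $0$ is in the spectrum of $g$. So $(1+|\zeta|)^{-2}$ is integrable over the union of these discs.

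In each annulus $2^n\le|z|<2^{n+1}$ go through the bad points in order of decreasing $y$. Keep a point if its interval $[x-y,x+y]$ misses the intervals of the points already kept in that annulus. The discs $B(z_k,y_k/4)$ of all kept points have bounded overlap. Thus $\sum y_k^2/|z_k|^2<\infty$, and
\[
\Omega(t)=\sup_k\,(4y_k-|t-x_k|)_+
\]
is a finite Lipschitz function with $\int\Omega(t)(1+t^2)^{-1}dt<\infty$. (Put $\Omega=0$ if there are no bad points.) For every bad $z$ we have $\Omega\ge y$ on $[x-y,x+y]$.

Choose $0\ne u_2\in PW_{[0,\eps]}$ with $|u_2(t)|\le(1+|t|)^{-3}e^{-8s\Omega(t)}$ on $\R$. Then $(\zeta+i)^3u_2\in H^\infty$. If $\zeta$ is within distance $1$ of a bad $z$, the interval $[x-y,x+y]$ has harmonic measure at least $1/4$ at $\zeta$. Hence
\[
|(\zeta+i)^3u_2(\zeta)|\le Ce^{-2sy}\le Ce^{-s\im\zeta}.
\]
Together with \eqref{good}, this proves \eqref{ideal} for $u=u_1u_2$ and $\im\zeta\ge10$. For $\im\zeta<10$ it holds because $u\in H^\infty$.
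\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Section 2 we must exclude $r=1$. In that case some nonzero entry $F_j$ of the column $F$ vanishes on $\Lambda$. Fix $\lambda_0\in\Lambda$; then $F_j/(z-\lambda_0)\in PW_{I_j}$. After a translation and possibly a reflection, $I_j=[s,s+l]$ and the other interval is $[0,\beta]$ with $\beta<s$.

Lemma \ref{gap}, applied to $e^{-isz}F_j/(z-\lambda_0)$, gives an infinite-dimensional space of functions in $PW_E$ vanishing on $\Lambda\setminus\{\lambda_0\}$. Some nonzero element of it also vanishes at $\lambda_0$, contradicting completeness.
\end{proof}

\section{Tools for the counterexamples}

In both examples, a function vanishing on $\Lambda$ is forced into a proper subspace of $PW_E$ by Lemma \ref{uniq}. On this subspace the evaluations at $\Lambda$ form a complete and minimal system. Lemma \ref{side} is used to construct $\Lambda$. Throughout,
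\[
\Gamma=\{10^{2^k}:k\ge1\}.
\]

A separated set in a horizontal strip is \emph{complete interpolating} (CI) for $PW_E$ if restriction to it is an isomorphism of $PW_E$ onto $\ell^2$. We use three standard facts.

\begin{enumerate}
\item[(P)] (Plancherel--P\'olya \cite[Lecture 20]{Le}.) If $Z\subset\R$ is separated, $f\in PW_a$ and $|\lambda_x-x|\le\delta\le1$, then $\sum_{x\in Z}|f(x)|^2\le C\|f\|^2$ and $\sum_{x\in Z}|f(\lambda_x)-f(x)|^2\le C\delta^2\|f\|^2$. In particular, small perturbations of real CI sets are CI.
\item[(A)] Let $d\le3$. Suppose that a separated real set is the disjoint union of $d$ sequences $(x^k_n)_{n\in\Z}$ with $x_n^k-n$ bounded. Suppose also that, for some constants $s_k$, we have $|x^k_n-n-s_k|\le1/100$ whenever $\dist(n,\Gamma)>10$. Then the set is CI for $PW_{d\pi}$. Since $\Gamma$ has uniform density zero, this is a case of Avdonin's ``$1/4$ in the mean'' theorem \cite{Av}.
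\item[(L)] (Levin \cite[Lecture 22]{Le}.) Let $S$ be entire with separated real zero set $X$ and $|S(z)|\asymp e^{a|\im z|}\min(1,\dist(z,X))$. Then $(r_x)\mapsto S(z)\sum r_x/(z-x)$ is an isomorphism of $\ell^2(X)$ onto $PW_a$.
\end{enumerate}

For $|\alpha|\le1/2$ put
\[
S_\alpha(z)=\sin\pi(z-\alpha)\prod_{\gamma\in\Gamma}\frac{z-\gamma}{z-\gamma-\alpha}.
\]
The product is bounded above and below away from its zeros and poles. So $S_\alpha$ satisfies the hypothesis of (L) with $a=\pi$ and zero set $\Gamma\cup((\Z\setminus\Gamma)+\alpha)$.

\begin{lemma}\label{uniq}
Let $X$ be CI for $PW_a$, and let $X'\supset X$ be a separated set in a horizontal strip with $X'\setminus X$ infinite. If $H\in PW_a$ and $H(\xi)=O(e^{-|\xi|})$ on $X'$, then $H=0$.
\end{lemma}

\begin{proof}
The Lagrange functions of $X$ have the form $S(z)/(S'(\xi)(z-\xi))$, where $S$ is the generating function. They form a Riesz basis, so in the strip
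\[
|S(z)|^2\sum_{\xi\in X}|S'(\xi)|^{-2}|z-\xi|^{-2}\asymp1 .
\]
Fixing one $z\notin X$ gives $\sum|S'(\xi)|^{-2}(1+|\xi|)^{-2}<\infty$. Hence $r_\xi=H(\xi)/S'(\xi)=O(e^{-|\xi|/2})$. For $z\in X'\setminus X$ we have $1+|\xi|\le C(1+|z|)|z-\xi|$, and so $|S(z)|\ge c/(1+|z|)$.

It follows that $\sum r_\xi/(z-\xi)=H(z)/S(z)$ decays faster than every power along $X'\setminus X$. Along this set it has the asymptotic expansion $\sum_{k\ge0}z^{-k-1}\sum_\xi r_\xi\xi^k$. So all the moments $\sum r_\xi\xi^k$ vanish. The function $\sum r_\xi e^{i\xi t}$ is holomorphic for $|\im t|<1/2$ and therefore vanishes identically. These exponentials form a Riesz basis of $L^2(-a,a)$, so all $r_\xi$ are zero.
\end{proof}

Let $\mathcal Q_d$ be the Banach space of entire functions $\phi:\C\to\C^d$ that vanish on $\Gamma$ and have finite norm $\|\phi\|_*=\sup|\phi(z)|e^{-\pi|\im z|}$. For $x\in\R$ put
\[
\|\phi\|_x=\sup_z|\phi(z)|e^{-\pi|\im z|}(1+|z-x|)^2 .
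\]
For separated $Z\subset\R$ we have, with locally uniform convergence of the series,
\begin{equation}\label{sum}
\Big\|\sum_{x\in Z}\phi_x\Big\|_*\le C\sup_{x\in Z}\|\phi_x\|_x .
\end{equation}
A dot denotes the bilinear product on $\C^d$.

\begin{lemma}[One-sided interpolation]\label{side}
Let $Z\subset\R\setminus\Gamma$ with $Z\cup\Gamma$ separated, and let $(b_t)_{t\in Z}$ be a bounded family in $\C^d$. Suppose that $Z=Z'\cup Z''$, where each $Z^*\in\{Z',Z''\}$ has these properties:
\begin{itemize}
\item $Z^*$ contains all $t\in Z$ with $\dist(t,\Gamma)>10$;
\item $\psi\mapsto(b_t\cdot\psi(t))_{t\in Z^*}$ maps $(PW_\pi)^d$ onto $\ell^2(Z^*)$.
\end{itemize}
Then there are $\delta_0,C_0>0$ such that the following holds. Let $Y\subset Z$ be finite, let $x$ be its largest or smallest element, and let $|\lambda_t-t|\le\delta_0$ and $|\tilde b_t-b_t|\le\delta_0$ for $t\in Y$. Then there is $\phi\in\mathcal Q_d$ with
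\[
\|\phi\|_x\le C_0,\qquad\tilde b_t\cdot\phi(\lambda_t)=\delta_{xt}\quad(t\in Y).
\]
If the $\lambda_t$ and $\tilde b_t$ are real, then $\phi$ can be taken real on $\R$.
\end{lemma}

\begin{proof}
All constants below are independent of $Y$, $x$, $\lambda_t$ and $\tilde b_t$. Choose $Z^*$ containing $x$. For $j\ge1$ put $\nu_j=x+2^jR$ if $x=\max Y$, and $\nu_j=x-2^jR$ otherwise, where $R$ is a large integer.

On $(PW_\pi)^d$ the functionals $b_t\cdot\psi(t)$, $t\in Y\cap Z^*$, form a Riesz sequence with a uniform lower bound. The coordinates of the vectors $\psi(\nu_j)$ are orthonormal functionals. The squared inner products between the two families sum to at most
\[
C\sum_j\sum_{t\in Y}|\nu_j-t|^{-2}\le C/R .
\]
So for a fixed large $R$ their union is a Riesz sequence with a uniform lower bound. By (P) this persists when $t,b_t$ are replaced by $\lambda_t,\tilde b_t$, provided $\delta_0$ is small. We obtain $\psi\in(PW_\pi)^d$ with
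\[
\|\psi\|\le C,\qquad\tilde b_t\cdot\psi(\lambda_t)=\delta_{xt}\ \ (t\in Y\cap Z^*),\qquad\psi(\nu_j)=0\ \ (j\ge1).
\]

Put $\Xi=\Gamma\cup\{\lambda_t:t\in Y\setminus Z^*\}$ and
\[
P_1(z)=\prod_{\xi\in\Xi}\Big(1-\frac{z-\lambda_x}{\xi-\lambda_x}\Big),\qquad P_2(z)=\prod_{j\ge1}\Big(1-\frac{z-\lambda_x}{\nu_j-\lambda_x}\Big),\qquad\phi=P_1\,\frac\psi{P_2}.
\]
Since $\psi/P_2$ is entire, $\phi$ is entire, vanishes on $\Xi$, and takes the required values.

Write $s=|z-\lambda_x|+10$. We have $\dist(\lambda_x,\Xi)\ge c$, and any disc of radius $r$ contains $O(\log\log(r+10))$ points of $\Xi$. Hence $\log|P_1(z)|\le C\log s\,\log\log s$.

If $|z-\nu_j|\ge1/2$ for all $j$, then $\log|P_2(z)|\ge c\log^2s-C$. Indeed, a factor with $2^jR\le s/4$ has modulus at least $s/(2^{j+1}R)$. The boundedly many factors with $s/4<2^jR<4s$ have modulus at least $c/s$. The product of the remaining factors is bounded below.

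Thus $|\phi(z)|\le Cs^{-2}e^{\pi|\im z|}$ outside the discs $B(\nu_j,1/2)$, and inside them by the maximum principle. For real data replace $\phi$ by $\frac12(\phi(z)+\overline{\phi(\bar z)})$.
\end{proof}

In both constructions we enumerate $Z$ in order of nondecreasing modulus, so that each point is the largest or the smallest of those listed so far. We choose first a small $\delta$, then a small $\eps\in(0,\delta)$, and finally a large $M$.

\section{Proof of Theorem \ref{Cx}(i)}

Fix $m$ and $N$. Let
\[
E_0=[-4\pi,-2\pi]\cup[2\pi,4\pi],\qquad b(z)=(\cos3\pi z,\sin3\pi z).
\]
The map $\psi\mapsto b\cdot\psi$ is an isomorphism of $(PW_\pi)^2$ onto $PW_{E_0}$. We have $b=(\pm1,0)$ on $\Z$, and $b=(0,\pm1)$ on $\Z+\frac12$ and on $\Z+\frac16$. In particular, $\frac12\Z$ is CI for $PW_{E_0}$. Put
\[
Z'=\tfrac12\Z\setminus\Gamma,\qquad Z=Z'\cup(\Gamma+\tfrac16),\qquad Z''=Z\setminus(\Gamma+\tfrac12).
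\]
By (A), Lemma \ref{side} applies with $b_t=b(t)$. We take $3\pi\delta<\delta_0$.

\subsection*{Step 1: moving zeros close to a lattice}
The function $\sin\pi z\cos3\pi z$ vanishes on $Z\cup\Gamma$, and its derivative has modulus at least $\pi$ there. Let $q^0=(S_0,\eps S_{1/2})\in\mathcal Q_2$. For small $\delta$ and then small $\eps$, Bernstein's inequality gives the following for every real $q\in\mathcal Q_2$ with $\|q-q^0\|_*\le\eps$. The function $G=b\cdot q$ has a real zero within $\delta/2$ of each $x\in Z$, and $1\le|G'|\le C$ on the real $\delta$-neighbourhood of $Z\cup\Gamma$.

Start with $q=q^0$ and treat the points $x\in Z$ in order. Choose
\[
\lambda_x\in M^{-1}(2\pi\Z+\delta e^{-|x|})
\]
within $\pi/M$ of the zero of the current $G$ near $x$. Then $|G(\lambda_x)|\le C/M$. Let $\phi$ be the real function given by Lemma \ref{side} for the points listed so far, with $\tilde b_t=b(\lambda_t)$. Replace $q$ by $q-G(\lambda_x)\phi$. The new $G$ vanishes at $\lambda_x$ and at all earlier $\lambda_t$.

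By \eqref{sum}, $\|q-q^0\|_*\le C/M$ at every stage, with $C$ independent of the stage and of $M$. So for large $M$ the process continues indefinitely and converges locally uniformly. From now on $q$ and $G=b\cdot q$ denote the limits. Then
\[
G(\lambda_x)=0,\qquad|\lambda_x-x|<\delta,\qquad q(\lambda_x)\ne0\qquad(x\in Z).
\]
For the last assertion, note that $|q_1(\lambda_x)|\ge c$ if $x\notin\Z$, and $|q_2(\lambda_x)|\ge c\eps-C/M>0$ if $x\in\Z\setminus\Gamma$.

For $\gamma\in\Gamma$ choose $\lambda_\gamma\in M^{-1}(2\pi\Z+\delta)$ within $\delta$ of $\gamma$. Let $\mu_\gamma$ be the point of $2\pi\Z/M$ nearest to $\lambda_{\gamma+1/6}$. With $w(z)=e^{iMz}-1$ we have
\begin{equation}\label{w}
\begin{gathered}
0<|w(\lambda_x)|\le\delta e^{-|x|}\ \ (x\in Z),\qquad w(\lambda_\gamma)=e^{i\delta}-1,\\
w(\mu_\gamma)=0,\qquad0<|G(\mu_\gamma)|\le Ce^{-\gamma}.
\end{gathered}
\end{equation}

\subsection*{Step 2: a subspace of $PW_{E_0}$}
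By (P), the set $X=\{\lambda_x:x\in Z'\}\cup\Gamma$ is CI for both $PW_{E_0}$ and $PW_{2\pi}$. Let
\[
\mathcal K=\{g\in PW_{E_0}:g(\lambda_x)=0\text{ for all }x\in Z'\}.
\]
Since $q(\gamma)=0$, the function $G/(z-\gamma)$ belongs to $PW_{E_0}$. It vanishes on $X\setminus\{\gamma\}$, and $|G'(\gamma)|\asymp1$. Hence
\[
c\mapsto GR_c,\qquad R_c(z)=\sum_{\gamma\in\Gamma}\frac{c_\gamma}{z-\gamma},
\]
is an isomorphism of $\ell^2(\Gamma)$ onto $\mathcal K$. We claim that
\begin{equation}\label{rigid}
g\in PW_{E_0},\quad g(\lambda_x)=O(e^{-|x|})\ \ (x\in Z)\quad\Longrightarrow\quad g\in\mathcal K .
\end{equation}

Write $g=b\cdot\psi$ and put $H=\psi_1q_2-\psi_2q_1\in PW_{2\pi}$. Then $H|_\Gamma=0$. For $x\in Z$, the equality $G(\lambda_x)=0$ gives $q(\lambda_x)=\kappa_x(-\sin3\pi\lambda_x,\cos3\pi\lambda_x)$ with $0<|\kappa_x|\le C$. So $H(\lambda_x)=\kappa_xg(\lambda_x)$. Lemma \ref{uniq}, with $X'=X\cup\{\lambda_{\gamma+1/6}\}_{\gamma\in\Gamma}$, gives $H=0$. This proves \eqref{rigid}.

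\subsection*{Step 3: the set $E$}
Divide $E_0$ into $N-2m\ge2$ closed intervals $J_1,\dots,J_{N-2m}$ with disjoint interiors. Put $k_l=m+l-1$ and
\[
E=\bigcup_{j=0}^{m-1}(E_0+jM)\ \cup\ \bigcup_{l=1}^{N-2m}(J_l+k_lM).
\]
For $M>8\pi$ this is a union of $N$ disjoint intervals, and $|E|=4\pi(m+1)$. Expanding powers of $e^{iMz}=1+w$, we can write each $f\in PW_E$ uniquely as
\begin{equation}\label{dec}
f=\sum_{j=0}^{m-1}w^jg_j+w^m\sum_lP_l(w)h_l,\qquad P_l(w)=\binom{k_l}m^{-1}\sum_{j=m}^{k_l}\binom{k_l}jw^{j-m},
\end{equation}
with $g_j\in PW_{E_0}$ and $h_l\in PW_{J_l}$. With $h=\sum h_l$, the map $f\mapsto(g_0,\dots,g_{m-1},h)$ is an isomorphism onto $(PW_{E_0})^{m+1}$.

Since $P_l(0)=1$, (P) and \eqref{w} show that the operator
\begin{equation}\label{top}
h\mapsto\Big(\sum_lP_l(w(\lambda_x))h_l(\lambda_x)\Big)_{x\in\frac12\Z}
\end{equation}
differs from $h\mapsto h|_{\frac12\Z}$ by $O(\delta)$ in norm, uniformly in $M$. For small $\delta$ it is therefore an isomorphism of $PW_{E_0}$ onto $\ell^2$. We now fix $\delta$, $\eps$ and $M$; later constants may depend on them.

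\subsection*{Step 4: the set $\Lambda$ and minimality}
Let $\mathcal W$ be the closed subspace of those $f\in PW_E$ for which every $g_j$ lies in $\mathcal K$, say $g_j=GR_{c_j}$. Define functionals on $PW_E$ by
\[
\Phi_x(f)=\frac{f(\lambda_x)}{w(\lambda_x)^m}\ \ (x\in\tfrac12\Z),\qquad\Psi_{\gamma,j}(f)=\frac1{j!}\Big(\frac fG\Big)^{(j)}(\mu_\gamma)\ \ (\gamma\in\Gamma,\ 0\le j<m).
\]

We claim that $(\Psi,\Phi):\mathcal W\to\ell^2$ is an isomorphism. The maps $c\mapsto(R_c^{(n)}(\mu_\gamma))_\gamma$ are bounded on $\ell^2(\Gamma)$. For $n=0$ the map is invertible, because its diagonal entries $1/(\mu_\gamma-\gamma)$ exceed $5$ and its off-diagonal part has Hilbert--Schmidt norm less than $1$. On $\mathcal W$,
\[
\Psi_{\gamma,j}(f)=(iM)^jR_{c_j}(\mu_\gamma)+\text{terms depending only on }c_0,\dots,c_{j-1}.
\]
Also, $\Phi$ is the sum of \eqref{top} and an operator acting on the $g_j$. The latter is bounded, since the $g_j$ vanish at $\lambda_x$ for $x\in Z'$ and $w(\lambda_\gamma)$ is a nonzero constant. So $(\Psi,\Phi)$ is bounded and block triangular with invertible diagonal blocks. This proves the claim.

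Let $\widetilde\Psi_{\gamma,j}(f)$ be the divided difference of $f/G$ at the nodes $\mu_\gamma,\mu_\gamma+\rho_\gamma,\dots,\mu_\gamma+j\rho_\gamma$. For fixed $\gamma$ it tends to $\Psi_{\gamma,j}$ in the norm of $(PW_E)^*$ as $\rho_\gamma\to0$. Choose $\rho_\gamma\in(0,\delta/m)$ so small that $G\ne0$ at all nodes and $\|\widetilde\Psi_{\gamma,j}-\Psi_{\gamma,j}\|\le\eta e^{-\gamma}$. If $\eta>0$ is small, then $(\widetilde\Psi,\Phi):\mathcal W\to\ell^2$ is still an isomorphism. Define
\[
\Lambda=\{\lambda_x:x\in\tfrac12\Z\}\cup\{\mu_\gamma+j\rho_\gamma:\gamma\in\Gamma,\ 0\le j<m\}.
\]
Then $D(\Lambda)=2=\frac1{m+1}\cdot\frac{|E|}{2\pi}$, and $\Lambda$ is separated if $m=1$.

By surjectivity, every finitely supported function on $\Lambda$ is interpolated by an element of $\mathcal W$. This proves minimality. By injectivity, $\Lambda$ is a uniqueness set for $\mathcal W$.

\subsection*{Step 5: completeness}
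Let $f\in PW_E$ vanish on $\Lambda$. It suffices to prove that $f\in\mathcal W$. Suppose that $0\le k<m$ and that $g_j\in\mathcal K$ for all $j<k$.

For $x\in Z'$, evaluate \eqref{dec} at $\lambda_x$ and divide by $w(\lambda_x)^k$. This gives $g_k(\lambda_x)=O(e^{-|x|})$. Next, $\widetilde\Psi_{\gamma,k}(f)=0$, so $\Psi_{\gamma,k}(f)=O(1)$. On the other hand, \eqref{dec} gives
\[
\Psi_{\gamma,k}(f)=(iM)^k\frac{g_k(\mu_\gamma)}{G(\mu_\gamma)}+O(1).
\]
By \eqref{w}, $g_k(\mu_\gamma)=O(e^{-\gamma})$. Since $g_k'$ is bounded on $\R$, also $g_k(\lambda_{\gamma+1/6})=O(e^{-\gamma})$. Now \eqref{rigid} yields $g_k\in\mathcal K$.

By induction $f\in\mathcal W$, so $f=0$. Thus $\Lambda$ is exact, and (b) holds by Theorem \ref{A}. \qed

\section{Proof of Theorem \ref{Cx}(ii)}

\subsection*{Step 1: the initial configuration}
Let
\[
q^0=(KS_{1/4},\,S_0,\,S_{-1/4})\in\mathcal Q_3,\qquad\omega=q^0_1q^0_3/(q^0_2)^2 .
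\]
Let $a=n\pm\frac14$ with $n\in\Z\setminus\Gamma$. Then $|\omega(z)|\asymp K|z-a|$ on $B(a,1/8)$, uniformly in $a$ and $K$. Hence for large $K$ there are real points $a^-<a<a^+$ with
\[
|a^\pm-a|\asymp1/K,\qquad|a^\pm-a|\le\tfrac1{100},\qquad|\omega(a^\pm)|=1,\qquad\big|(\log|\omega|)'(a^\pm)\big|\ge1,
\]
the derivative being taken along $\R$. Fix such a $K$. Define
\begin{gather*}
x^1_n=(n-\tfrac14)^-,\quad x^2_n=(n-\tfrac14)^+,\quad x^3_n=(n+\tfrac14)^-\qquad(n\in\Z\setminus\Gamma),\\
x^k_\gamma=(\gamma+k+\tfrac14)^+\qquad(\gamma\in\Gamma,\ 1\le k\le4),\\
Z_3=\{x^1_n,x^2_n\}_{n\in\Z},\qquad Z_1=\{x^3_n\}_{n\in\Z}\cup\{x^4_\gamma\}_{\gamma\in\Gamma},\qquad Z=Z_1\cup Z_3 .
\end{gather*}
The set $Z$ is separated, and $|q^0_j|\asymp1$ on discs of a fixed radius centred at its points. By (A), the sets $Z_3$ and $Z_1\cup(\Z\setminus\Gamma)$ are CI for $PW_{2\pi}$, and $Z\setminus\{x^4_\gamma\}_{\gamma\in\Gamma}$ is CI for $PW_{3\pi}$.

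For $q\in\mathcal Q_3$ and points $\lambda_x$ near $x\in Z$, consider the operator
\begin{equation}\label{iso}
\begin{gathered}
(PW_{2\pi})^3\to\{H\in PW_{3\pi}:H|_\Gamma=0\}\oplus\ell^2(Z_1)\oplus\ell^2(Z_3),\\
(f_1,f_2,f_3)\mapsto\Big(H=\sum_jq_jf_j,\ (f_1(\lambda_x))_{x\in Z_1},\ (f_3(\lambda_x))_{x\in Z_3}\Big).
\end{gathered}
\end{equation}
For $q=q^0$ and $\lambda_x=x$ it is bijective. Indeed, arbitrary data first determine $f_3$. They then determine $f_1$, through its values on $Z_1$ and the equations $f_1=(H-q_3^0f_3)/q^0_1$ on $\Z\setminus\Gamma$, where $|q_1^0|\asymp1$. Finally, $H-q^0_1f_1-q^0_3f_3$ vanishes on $\Z$, so it equals $f_2\sin\pi z$ for a unique $f_2\in PW_{2\pi}$.

By (P), the operator \eqref{iso} remains an isomorphism if $\|q-q^0\|_*\le\delta$ and $|\lambda_x-x|\le\delta$, with $\delta$ small.

We next check that Lemma \ref{side} applies to $Z$ with
\[
b_x=\big(1/q^0_1(x),\,-2/q^0_2(x),\,1/q^0_3(x)\big).
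\]
Obtain $Z'$ from $Z$ by deleting the points $x^k_\gamma$, and $Z''$ by deleting the points $x^1_{\gamma+k}$, where $\gamma\in\Gamma$ and $1\le k\le4$. For either set $Z^*$, (A) shows that $Z^*\cup(\Gamma+\{0,\pm\frac14\})$ is CI for $PW_{3\pi}$.

Put $P(z)=\sin\pi(z-\frac14)\sin\pi z\sin\pi(z+\frac14)$. Given $(c_x)\in\ell^2(Z^*)$, choose $H\in PW_{3\pi}$ vanishing on $\Gamma+\{0,\pm\frac14\}$ with $H(x)=c_xP(x)$ on $Z^*$. By (L), $H/P=R_1+R_2+R_3$, where $R_j$ is a sum of simple fractions with $\ell^2$ residues and poles at zeros of $q^0_j$. By (L) again,
\[
\psi=(q^0_1R_1,\,-\tfrac12q^0_2R_2,\,q^0_3R_3)\in(PW_\pi)^3,
\]
and $b_x\cdot\psi(x)=c_x$ on $Z^*$, as required.

\subsection*{Step 2: local equations}
In Steps 2 and 3 the constants are independent of $M$, $x$ and $q$. Let $\|q-q^0\|_*<\eps$. On each disc $B(x,2\delta)$, $x\in Z$, choose branches
\[
L_1=\log(q_1/q_2),\qquad L=\log(q_1q_3/q_2^2)
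\]
that depend continuously on $q$ and are uniformly bounded, together with their first derivatives. If $\eps$ is small, $\re L$ has a real zero within $\delta/4$ of $x$.

Suppose that $\alpha_x\in\C$ has been chosen with $|\alpha_x/(iM^2)-x|\le\delta/2$. For large $M$, the contraction principle shows that the equation
\[
iM^2\lambda+L_1(\lambda)=\alpha_x
\]
has a unique solution $\lambda=\lambda_x(q)\in B(x,\delta)$. It satisfies $|\lambda_x(q)-\alpha_x/(iM^2)|\le C/M^2$. Put
\[
\theta_x(q)=iM\lambda_x(q)+L(\lambda_x(q)).
\]
Both $\lambda_x$ and $\theta_x$ are holomorphic in $q$ and continuous under locally uniform convergence of $q$. Implicit differentiation gives, with everything evaluated at $\lambda_x(q)$,
\[
d\theta_x[\phi]=\frac{\phi_1}{q_1}-2\frac{\phi_2}{q_2}+\frac{\phi_3}{q_3}-\frac{iM+L'}{iM^2+L_1'}\Big(\frac{\phi_1}{q_1}-\frac{\phi_2}{q_2}\Big)=\tilde b_x\cdot\phi(\lambda_x(q)).
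\]
Here $|\tilde b_x-b_x|=O(\delta+\eps+1/M)$. We choose the parameters so that this quantity and $\delta$ are less than $\delta_0$. Then Lemma \ref{side} applies to these differentials.

\subsection*{Step 3: rounding}
Put $\eta_x=e^{-|x|}/M$. We construct $q$ and numbers $\alpha_x$ such that
\begin{equation}\label{target}
\alpha_x\in\begin{cases}2\pi i\Z+\eta_x,&x\in Z_1,\\2\pi i\Z,&x\in Z_3,\end{cases}\qquad\theta_x(q)\in2\pi i\Z+\eta_x\quad(x\in Z).
\end{equation}
Start with $q=q^0$ and treat the points $x\in Z$ in order. Let $Y$ consist of $x$ and its predecessors.

For the current $q$, take a real zero $t_0$ of $\re L$ within $\delta/4$ of $x$. The function $Mt+\im L(t)$ has derivative at least $M/2$, so it takes a value in $2\pi\Z$ at some real $t_1$ with $|t_1-t_0|\le4\pi/M$. At this point $|\re L(t_1)|\le C/M$.

Choose $\alpha_x$ as in \eqref{target} with $|\alpha_x-iM^2t_1|\le2\pi$, and keep it fixed from now on. Then $|\lambda_x(q)-t_1|\le C/M^2$. Hence there is $\tau\in\C$ with
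\[
|\tau|\le C_1/M,\qquad\theta_x(q)+\tau\in2\pi i\Z+\eta_x .
\]
We claim that the following problem has a solution $\phi\in\mathcal Q_3$ for $s=1$:
\begin{equation}\label{cont}
\|\phi\|_x\le2C_0s|\tau|,\qquad\theta_t(q+\phi)=\theta_t(q)+s\tau\delta_{xt}\quad(t\in Y).
\end{equation}
By induction, the correction made at each earlier point $t$ has $\|\cdot\|_t$-norm at most $2C_0C_1/M$. So by \eqref{sum}, all the functions $q+\phi$ considered here satisfy $\|q+\phi-q^0\|_*\le C/M<\eps/2$.

We may assume $\tau\ne0$. By Montel's theorem there is a largest $s\in[0,1]$ for which \eqref{cont} has a solution $\phi$. Suppose that $s<1$. At $q+\phi$, apply Lemma \ref{side} to each initial segment of the enumeration of $Y$. This gives functions $\phi_t$, $t\in Y$, for which the matrix $(d\theta_{t'}[\phi_t])$ is triangular with unit diagonal. The last of them satisfies $d\theta_t[\phi_x]=\delta_{xt}$ for all $t\in Y$, and $\|\phi_x\|_x\le C_0$.

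Apply the inverse function theorem in the finite-dimensional span of the $\phi_t$. For small $s'>0$, a further correction $s'\tau\phi_x+o(s')$ changes each $\theta_t$ by exactly $s'\tau\delta_{xt}$. Its $\|\cdot\|_x$-norm is at most $2C_0s'|\tau|$. This contradicts the maximality of $s$ and proves the claim.

Replace $q$ by $q+\phi$ and pass to the next point. By \eqref{sum}, the process converges locally uniformly to some $q\in\mathcal Q_3$ with $\|q-q^0\|_*\le\eps/2$. This $q$ satisfies \eqref{target}.

\subsection*{Step 4: exactness}
Put $\lambda_x=\lambda_x(q)$ and
\[
\Lambda=\{\lambda_x:x\in Z\},\qquad E=[-2\pi,2\pi]+\{-M^2,\ 0,\ M^2-M\}.
\]
Then $\Lambda$ is separated, lies in the strip $|\im z|<\delta$, and has density $3=\frac12\cdot\frac{|E|}{2\pi}$.

Let $p=(e^{iM^2z}q_1,\ q_2,\ e^{i(M-M^2)z}q_3)$. At $\lambda_x$ we have $p_1/p_2=e^{\alpha_x}$ and $p_1p_3/p_2^2=e^{\eta_x}$. So if $x\in Z_j$, $j\in\{1,3\}$, then $p_j=e^{\eta_x}p_2$ at $\lambda_x$, and the other two coordinates of $p$ are equal there.

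Write $f\in PW_E$ as
\[
f=e^{-iM^2z}f_1+f_2+e^{i(M^2-M)z}f_3,\qquad f_j\in PW_{2\pi},
\]
and put $H=\sum_jq_jf_j\in PW_{3\pi}$. The preceding relations give
\begin{equation}\label{key}
H(\lambda_x)=q_2(\lambda_x)f(\lambda_x)+(1-e^{-\eta_x})\,q_j(\lambda_x)f_j(\lambda_x),\qquad x\in Z_j,\ j\in\{1,3\}.
\end{equation}

Suppose that $f|_\Lambda=0$. Then $H(\lambda_x)=O(e^{-|x|})$. By Step 1 and (P), $\Lambda$ consists of a CI set for $PW_{3\pi}$ and infinitely many further points. So $H=0$ by Lemma \ref{uniq}. Now \eqref{key} gives $f_j(\lambda_x)=0$ for $x\in Z_j$, and the injectivity of \eqref{iso} gives $f=0$. This proves completeness.

By the surjectivity of \eqref{iso}, we can choose $f$ with $H=0$ and with exactly one of the values $f_j(\lambda_x)$, $x\in Z_j$, different from zero, at any prescribed $x$. By \eqref{key}, this $f$ is nonzero at $\lambda_x$ and vanishes on the rest of $\Lambda$. This proves minimality. Thus $\Lambda$ is exact, and (b) holds by Theorem \ref{A}. \qed

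\end{document}
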